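\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\theoremstyle{definition}
\newtheorem{Exams}[Prop]{Examples}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Cl}{\mathrm{Cl}}

\begin{document}

\begin{center}
{\bf Birational geometry for the coverings of a nilpotent Slodowy slice}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.2cm}

\begin{abstract}
Let $O$ be a nilpotent orbit of a complex classical Lie algebra, and let $\Sigma$ be a normalized branch of the Slodowy slice at an arbitrary point of $\bar O$. We determine the fundamental group of the smooth locus of $\Sigma$, and we construct a $\Q$-factorial terminalization of every finite covering of $\Sigma$ which is \'etale in codimension one. For the universal covering the construction is an algorithm on a pair of partitions. This extends a theorem of Namikawa from the origin to all points of $\bar O$.
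\end{abstract}

\begin{center}
{\bf Introduction}
\end{center}

Let $O$ be a nilpotent orbit of a complex classical Lie algebra $\g$, and let $G$ be the simply connected group of $\g$. A connected finite \'etale covering of $O$ extends to a finite map $X\to\bar O$, where $X$ is a conical symplectic variety. A {\em $\Q$-factorial terminalization} of $X$ is a projective crepant birational morphism $Y\to X$ with $Y$ $\Q$-factorial and terminal. For the universal covering, Namikawa \cite{Na1} gave an algorithm which turns the Jordan type of $O$ into a $\Q$-factorial terminalization
\begin{equation}\label{global}
Y=G\times^Q(\mathfrak n+X').
\end{equation}
Here $Q$ is a parabolic subgroup with nilradical $\mathfrak n$, and $X'$ is a covering of a nilpotent orbit closure of the Levi factor. Matvieievskyi \cite{Ma} proved that every covering of $O$ has a $\Q$-factorial terminalization of the shape (\ref{global}). The coverings $X'$ which occur are studied in \cite{LMM}, \cite{MM} and \cite{We}, and the terminalizations are counted in \cite{Na2}.

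These constructions concern the singularity of $\bar O$ at the origin. In this article we treat every point of $\bar O$. Take $e\in\bar O$, an $sl(2)$-triple $(e,h,f)$, and the Slodowy slice $S=e+\g^f$. Let $\Sigma$ be a connected component of the normalization of $S\cap\bar O$, and let $\Sigma^0\subset\Sigma$ be the part over $O$. We call $\Sigma$ simply a {\em slice}. A {\em covering} of $\Sigma$ is its normalization in a connected finite \'etale covering of $\Sigma^0$. For $e=0$ these are the varieties $X$ above.

One cannot just restrict (\ref{global}) to $S$, for two reasons. First, $\pi_1(\Sigma^0)\to\pi_1(O)$ is in general neither injective nor surjective, so the coverings have to be found. Secondly, $\Q$-factoriality can be lost on restriction. Both phenomena have been met in special cases. Juteau, Levy, Sommers and Yu \cite{JLSY} proved that $\pi_1(\Sigma^0)\to\pi_1(O)$ is injective for the slice of a special piece. Bellamy, Bonnaf\'e, Fu, Juteau, Levy and Sommers \cite{BBFJLS} described the universal covering of the slice at $[d-2,2]$ in the nilpotent cone of $sl(d)$; for $d=4$ it is the minimal orbit closure of $sl(3)$, which is not $\Q$-factorial. For the trivial covering in type $A$, see Yamagishi \cite{Ya}.

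Write the Jordan types of $O$ and $e$ as weakly {\em increasing} sequences $\lambda=(\lambda_1,\dots,\lambda_n)$ and $\mu=(\mu_1,\dots,\mu_n)$ of the same length, zeros being allowed. Put
$$v_i=\sum_{j\le i}(\mu_j-\lambda_j)\ge0 .$$
Adding $1$ to all entries of $\lambda$ and $\mu$ does not change the slice, and it exchanges $sp$ with $so$. So it is enough to consider $sl$ and $so$, and we may make the pair {\em normalized}: $\lambda_1=0$ for $sl$, and $\lambda_1\le1$ for $so$. In (P.3) we define integers $r_1,\dots,r_{n-1}\ge0$ with $\dim\Sigma=2\sum r_i$. One has $r_i=v_i$ for $sl$ and $|2r_i-v_i|\le 1$ for $so$. The pair, or its slice, is {\em primitive} if $n\ge2$ and all $r_i$ are positive. A pair for $so$ is {\em dihedral} if
\begin{equation}\label{dih}
\lambda=(p,k_1,k_1,\dots,k_h,k_h,q),\qquad \mu=(p+2,k_1,k_1,\dots,k_h,k_h,q-2),
\end{equation}
where $h\ge1$, $p$ and $q$ are odd, and the $k_j$ are even. A primitive slice is {\em ordinary} if it belongs to $sl$, or if it belongs to $so$ and is neither a surface nor dihedral.

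\begin{Thm}\label{A}
(1) Every slice is a covering of a product of primitive slices. The factors and the covering are read off from $(\lambda,\mu)$ by Lemma \ref{cut}.

(2) For a normalized ordinary pair, $\pi_1(\Sigma^0)\to\pi_1(O)$ is an isomorphism.

(3) The dihedral slice (\ref{dih}) has a double covering which is the slice of $sl$ for the pair $((p+1,k_1,k_1,\dots,k_h,k_h,q-1),\mu)$. Hence $\pi_1(\Sigma^0)$ has a cyclic subgroup of index two and of order
$$\gcd(k_1-p-1,\ k_2-k_1,\ \dots,\ k_h-k_{h-1},\ q-1-k_h).$$
\end{Thm}

This determines all local fundamental groups of classical nilpotent orbit closures. In the next statement, to {\em blow up} a Weil divisor $D$ means to form $\mathrm{Proj}\bigoplus_{k\ge0}\mathcal O(kD)$. The function $\Delta$ is a polynomial in the principal minors of a matrix model of $\Sigma$, written down in \S1 and \S2.

\begin{Thm}\label{B}
Let $(\lambda,\mu)$ be a normalized ordinary pair and let $Z$ be any covering of $\Sigma$. Let $X$ be the covering of $\bar O$ which corresponds to $Z$ by Theorem \ref{A}, let $Y$ be its terminalization (\ref{global}), and let $Y_S\subset Y$ be the inverse image of $S$. Then $Y_S\to Z$ is crepant, $Y_S$ is terminal, and $\Cl(Y_S)_\Q$ is generated by $\Pic(Y)$ and the components of $\{\Delta=0\}$. Blowing up these components one after another gives a $\Q$-factorial terminalization of $Z$.

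For $sl$ we have $\Delta=1$ unless $(\lambda,\mu)=((0,d),(2,d-2))$ with $d$ even. For $so$ we have $\Delta=1$ if $n\ge3$ and $v_1,\dots,v_{n-1}\ge3$.
\end{Thm}

\begin{Thm}\label{C}
Let $\Sigma$ be any slice of a classical Lie algebra. Attach $\C^2$ to each primitive factor which is a surface. Replace each dihedral factor by its double covering, and attach to each remaining factor the variety which Theorem \ref{B} produces from Namikawa's terminalization. The product of these varieties is a $\Q$-factorial terminalization of the universal covering of $\Sigma$. For an arbitrary covering of $\Sigma$, a $\Q$-factorial terminalization is obtained from a similar product by the quotient construction of \S3.
\end{Thm}

As an application we decide which universal coverings in type $A$ have a projective crepant resolution (Corollary \ref{res}). The blow-ups in Theorem \ref{B} cannot be omitted in general (Examples \ref{ex}), but we do not claim that $\Delta$ is minimal. The global terminalizations (\ref{global}) are an input: we take them from \cite{Na1} for universal coverings and from \cite{Ma} otherwise. Exceptional Lie algebras are not treated.

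The basic idea is as follows. We realize $\Sigma^0$ as a space of polynomial matrices. The principal minors map it to an affine space, and the general fibre is built from tori. Both $\pi_1$ and the class groups of the coverings are then controlled by the fibres over hypersurfaces, which can be computed one root at a time. The matrix model in type $A$ is due to Mirkovi\'c and Vybornov \cite{MVy}. The fibration and its factorization property are those of affine Grassmannian slices \cite{BFN}, and slices of types $B$, $C$, $D$ appear as fixed loci in such spaces in \cite{LWW}. We prove what we need directly.

\setcounter{section}{-1}
\section{Preliminaries}

(P.1) {\bf Restriction to a slice}

The map $G\times S\to\g$ is smooth. Hence, for a $G$-variety $Y$ over $\g$, the map $G\times Y_S\to Y$ is smooth. Passing from $Y$ to $Y_S$ therefore preserves normality, terminal singularities, crepancy, and codimensions of $G$-stable subsets. A slice and its coverings are conical symplectic varieties. We use the following known facts.

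(i) An exceptional divisor of discrepancy $0$ over a symplectic variety has a centre of codimension $2$ (\cite{Na1}, Proposition 0.1).

(ii) On a variety with canonical singularities, $\bigoplus\mathcal O(kD)$ is finitely generated for every Weil divisor $D$ \cite{BCHM}. The blow-up of $D$ is projective, is an isomorphism in codimension one, and makes $D$ $\Q$-Cartier. It is crepant and preserves terminal singularities.

(iii) Let $\varphi:V\to W$ be a dominant morphism of connected smooth varieties with connected general fibre $F$. Assume that every hypersurface of $W$ is dominated by a divisor of multiplicity one in its inverse image. Then $\pi_1(F)\to\pi_1(V)\to\pi_1(W)\to1$ is exact (\cite{No}, Lemma 1.5).

(iv) For $sl$, the group $\pi_1(O)$ is cyclic of order $\gcd(\lambda_j)$, and the centre of $G$ maps onto it. For $so$, let $b$ be the number of distinct odd parts of $\lambda$. The quotient of $\pi_1(O)$ by the image of the generator $\zeta$ of $\mathrm{Ker}(Spin\to SO)$ is $(\Z/2\Z)^{\max(b-1,0)}$. The image of $\zeta$ is non-trivial exactly when $\lambda$ is {\em rather odd}, that is, has no repeated odd part (\cite{CM}, \S6.1).

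\begin{Lem}\label{restrict}
Assume that $S\cap O=\Sigma^0$ and $\pi_1(\Sigma^0)\cong\pi_1(O)$. Let $\tilde\Sigma^0$ and $\tilde O$ be the universal coverings. Let $\Delta\neq0$ be a function on $S\cap\bar O$ such that

(a) $\Pic(\tilde\Sigma^0)_\Q$ is generated by $\Pic(\tilde O)$ and the components of $\{\Delta=0\}$;

(b) for each orbit $O_1\subset\bar O$ of codimension $2$ meeting $S$, either $\Delta$ vanishes on $S\cap O_1$, or $S\cap O_1$ is connected and $\pi_1(S\cap O_1)\to\pi_1(O_1)$ is onto.

Then the first paragraph of Theorem \ref{B} holds for $\Delta$.
\end{Lem}

{\em Proof}. We have seen that $Y_S$ is terminal and crepant over $Z=X_S$. By push-forward from $\tilde\Sigma^0$, statement (a) holds for every covering in place of the universal one. A line bundle on the open orbit of $X$ has a power which extends to $Y$, since $Y$ is $\Q$-factorial. It remains to treat the exceptional divisors of $Y_S\to Z$. These are the components of the $E_S$, where $E$ is an exceptional prime divisor of $Y\to X$.

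By (i), $E$ dominates an orbit $O_1$ of codimension $2$. The irreducible components of the fibres of $E$ form a connected finite covering of $O_1$. By (b), either $E_S\subset\{\Delta=0\}$, or $E_S$ is irreducible and its class comes from $\Pic(Y)_\Q$. This gives the generators of $\Cl(Y_S)_\Q$. After the blow-ups all of them are $\Q$-Cartier. $\square$
\vspace{0.2cm}

(P.2) {\bf Polynomial matrices}

Put $R=\C[z]$, $z^\mu=\mathrm{diag}(z^{\mu_1},\dots,z^{\mu_n})$ and $M^*(z)=M(-z)^t$. Let $\cM$ be the space of matrices
$$M=Jz^\mu+P,\qquad P_{jk}\in R,\quad \deg P_{jk}<\min(\mu_j,\mu_k),$$
with the following conventions. For $sl$ we put $J=1$, and we take $S$ in $gl$, which does not change $S\cap\bar O$. For $so$ we choose $n$ so that $0$ has even multiplicity, and we require $M^*=-M$. The matrix $J=J_\mu$ is then block diagonal, with a block $(1)$ for each odd part and a block $J_2=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ for each pair of equal even parts. For $sp$ we exchange odd and even and require $M^*=M$.

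\begin{Lem}\label{model}
There is a $\C^*$-equivariant isomorphism $\cM\cong S$ which sends $M$ to an endomorphism conjugate to multiplication by $z$ on $V_M=R^n/MR^n$. It is equivariant for the reductive centralizer of $e$, which acts on $\cM$ by constant matrices.
\end{Lem}

{\em Proof}. Let $u_j$ be the standard basis of $R^n$. The $z^ku_j$ with $0\le k<\mu_j$ form a basis of $V_M$. Give $z^ku_j$ the weight $2k+1-\mu_j$. In this basis $z$ acts as $e+p$, where $e$ has weight $2$ and Jordan type $\mu$, while $p$ is linear in $P$ and has weights $\le0$. The map $P\mapsto p$ is injective modulo $[gl,e]$. Indeed, $gl/[gl,e]$ is the group $\mathrm{Ext}^1_R$ of $R^n/z^\mu R^n$ with itself, which consists of matrices whose $(j,k)$ entry is taken modulo $z^{\min(\mu_j,\mu_k)}$.

For $so$ (resp.\ $sp$), the coefficient of $z^{-1}$ in the expansion of $u^*M^{-1}u'$ at infinity is a symmetric (resp.\ alternating) form on $V_M$, for which $z$ is skew. It differs from the form for $P=0$ by a self-adjoint operator $1+(\text{terms of negative weight})$. Conjugating by the unipotent square root of this operator, we move $e+p$ into $e+\g_{\le0}$.

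In all cases $\exp(\g_{\le-2})\times S\cong e+\g_{\le0}$, as in \cite{GG}. So we get an equivariant map $\cM\to S$ with injective differential at $P=0$. Both sides are affine spaces with positive weights. They have the same dimension by the formula for $\dim\g^e$ (\cite{CM}, \S6.1). Hence the map is an isomorphism. $\square$
\vspace{0.2cm}

We say that $M$ has {\em type} $\lambda$ if its elementary divisors are the $z^{\lambda_j}$. Let $\Sigma^0(\lambda,\mu)\subset\cM$ be the set of such matrices. Each $\Sigma^0$ is one of its connected components. Multiplication by $z$ identifies $\Sigma^0(\lambda,\mu)$ with $\Sigma^0(\lambda+1,\mu+1)$ and exchanges $sp$ with $so$. This is the column removal rule of \cite{KP2}. From now on we consider only $sl$ and $so$.
\vspace{0.2cm}

(P.3) {\bf Principal minors}

An {\em index} is an integer $i$ with $0<i<n$. Put $l_i=\lambda_1+\dots+\lambda_i$ and $a_i=\lambda_{i+1}-\lambda_i$. Then $v_0=v_n=0$ and
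\begin{equation}\label{convex}
v_{i-1}+v_{i+1}=2v_i-a_i+(\mu_{i+1}-\mu_i).
\end{equation}
For $so$, call $i$ {\em $\lambda$-inner} if $\lambda_1,\dots,\lambda_i$ contains an odd number of even entries. Then $\lambda_i=\lambda_{i+1}$ is even, and $i\pm1$ are not $\lambda$-inner. For $sl$ no index is inner. Let $\delta_i(\lambda)$ be $1$ if $i$ is $\lambda$-inner and $0$ otherwise. Define
$$r_i=v_i\ \ (sl),\qquad r_i=\tfrac12\big(v_i+\delta_i(\mu)-\delta_i(\lambda)\big)\ \ (so),\qquad t_i=r_i-\delta_i(\mu).$$
The $r_i$ are non-negative integers. The formula for centralizer dimensions gives $\dim\Sigma=2\sum r_i$.

The closure of $\Sigma^0(\lambda,\mu)$ consists of the $M$ whose $i\times i$ minors are divisible by $z^{l_i}$ for all $i\le n$. Take the four minors with rows $\{1,\dots,i-1,j\}$ and columns $\{1,\dots,i-1,k\}$, where $j,k\in\{i,i+1\}$, and divide them by $z^{l_i}$. They form a matrix $N_i$, and the Desnanot--Jacobi identity gives
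\begin{equation}\label{DJ}
N_i=\begin{pmatrix}A_i&B_i\\C_i&D_i\end{pmatrix},\qquad \det N_i=z^{a_i}A_{i-1}A_{i+1},\qquad A_0=A_n=1.
\end{equation}
For $so$ we have $N_i^*=(-1)^{\delta_i(\lambda)}N_i$, so that $A_i$ is odd if $i$ is $\lambda$-inner and even otherwise. If $i$ is not $\mu$-inner, $A_i$ is monic of degree $v_i$, and we put $c_i=1$. If $i$ is $\mu$-inner, $\deg A_i\le v_i-1$, and $c_i$ denotes the coefficient of $z^{v_i-1}$. In every case these conditions leave $r_i$ free coefficients. So we have a map
$$\varphi=(A_1,\dots,A_{n-1}):\Sigma^0(\lambda,\mu)\to\cB=\C^{\sum r_i}.$$

\begin{Lem}\label{cut}
Let $r_i=0$, where $i$ is not $\mu$-inner; thus $v_i=\delta_i(\lambda)$. Put
$$\lambda'=(\lambda_1,\dots,\lambda_{i-1},\lambda_i+v_i),\qquad \lambda''=(\lambda_{i+1}-v_i,\lambda_{i+2},\dots,\lambda_n),$$
$\mu'=(\mu_1,\dots,\mu_i)$ and $\mu''=(\mu_{i+1},\dots,\mu_n)$. Then $\Sigma$ is a covering of a product of slices for $(\lambda',\mu')$ and $(\lambda'',\mu'')$, compatibly with the $A_j$ for $j\ne i$. The covering is trivial if $v_i=0$. If $v_i=1$, it is obtained by adjoining $\sqrt{A_{i-1}(0)A_{i+1}(0)}$.
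\end{Lem}

{\em Proof}. After multiplying by $z^2$ we may assume $\lambda_1>0$. Divide $M$ into blocks of sizes $i$ and $n-i$. Put $M'=M_{11}$ and $M''=M_{22}-M_{21}M'^{-1}M_{12}$. We have $\det M'=z^{l_i+v_i}$, and the minors of $M''$ are minors of $M$ divided by $\det M'$. The correction term in $M''$ has degree $<\mu_{i+1}$. Hence $(M',M'')$ lies in the closure of $\Sigma^0(\lambda',\mu')\times\Sigma^0(\lambda'',\mu'')$, which has the same dimension as $\Sigma$.

The matrix $M'^{-1}M_{12}$ vanishes at $z=\infty$, and by Cramer's rule its entries lie in $z^{-v_i}R$. If $v_i=0$ it is zero, and we are done. If $v_i=1$ it equals $\beta/z$ with $\beta$ constant, and $M$ is determined by $(M',M'',\beta)$. Put $q'=(z^{-l_{i-1}}\mathrm{adj}\,M')(0)$ and $q''=(z^{1-\lambda_{i+1}}M'')(0)$. Apply the Desnanot--Jacobi identity to a submatrix of size $i+1$ containing $M'$, divide by $z^{2l_i}$, and put $z=0$. Since $a_i=0$ and $A_i=z$, this gives
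$$\beta_{jk}\beta_{j'k'}=\pm q'_{jj'}q''_{kk'}.$$
So $M\mapsto(M',M'')$ is finite, and $\beta$ is determined up to sign. Where $M'$ and $M''$ have types $\lambda'$ and $\lambda''$, both $q'$ and $q''$ are non-zero, so the map is unramified there. Finally $\beta_{i,i+1}^2=\pm A_{i-1}(0)A_{i+1}(0)$. This is not identically zero, because $\varphi$ is dominant on each primitive factor, as shown below. $\square$
\vspace{0.2cm}

If $r_i=0$ and $i$ is $\mu$-inner, then $v_{i-1}=v_i=v_{i+1}=0$ by (\ref{convex}), and cutting at $i\pm1$ splits off a point. So repeated cutting proves Theorem \ref{A}, (1).
\vspace{0.2cm}

(P.4) {\bf The fibres of $\varphi$}

Let $(\lambda,\mu)$ be primitive. Put $\cB^1=\{\prod c_i\ne0\}\subset\cB$ and $\Sigma^1=\varphi^{-1}(\cB^1)$. For each $\mu$-inner $i$, a group $SL(2)$ acts on the rows and columns $i,i+1$. Let $\bG$ be the product of the upper unipotent subgroups of these groups. It preserves $\varphi$. It adds arbitrary multiples of $c_i$ to the coefficient of $z^{\mu_i-1}$ in $M_{i,i+1}$, so $\Sigma^1\cong\bG\times\Sigma^1/\bG$.

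Call $M$ and $U'MU$ {\em equivalent} if $U$ is upper and $U'$ is lower unitriangular over $R$; for $so$ we require $U'=U^*$. A {\em local class} at $w\in\C$ over $b\in\cB^1$ is an equivalence class of germs of holomorphic matrices at $z=w$ whose leading principal minors are the $z^{l_i}A_i$ given by $b$. At $w=0$ we require type $\lambda$, and for $so$ we keep the conditions $M^*=-M$, $U'=U^*$. At $w\ne0$ no symmetry is imposed.

If $A_j(w)\ne0$, then by Cramer's rule a local class splits into two diagonal blocks of sizes $j$ and $n-j$. So we shall write down only the blocks which matter. A germ whose minors are correct up to units can be rescaled by diagonal matrices, and we do this tacitly.

\begin{Lem}\label{glue}
For $b\in\cB^1$, the set $\varphi^{-1}(b)/\bG$ is the product of the sets of local classes at the roots $w$ of $\prod A_i$; for $so$ we take one root from each pair $\pm w$. If $b$ moves holomorphically in a small ball, and the local matrices move holomorphically on small fixed discs, then so does the resulting point of $\Sigma^1/\bG$.
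\end{Lem}

{\em Proof}. We first show that a polynomial matrix with the prescribed minors, type and symmetry is equivalent to a point of $\cM$, unique up to $\bG$. Proceed along the blocks of $J$. Suppose that the corner $M'$ of size $i-1$ has the required form. Division by $M'$ reduces the entries above the next block, in a unique way, so that $M'^{-1}M_{12}$ vanishes at infinity. This is the degree condition in $\cM$. Do the same for the rows. Then $M_{21}M'^{-1}M_{12}$ has degree $<\mu_i$. So the next diagonal block has the required leading term if and only if its Schur complement does.

For a block of size $1$ this is automatic. For a block of size $2$ the Schur complement is $z^{\lambda_i}N_i/A_{i-1}$, and $\deg A_i=v_i-1$. Change $B_i$ modulo $A_i$ to a monic polynomial of degree $v_i$; the choices form one orbit of the unipotent group. Then (\ref{DJ}) and parity give $\deg D_i<v_i$, as required.

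Over $\C(z)$ we have uniquely $M=U'DU$, where $D=\mathrm{diag}(z^{\lambda_i}A_i/A_{i-1})$. The class of $M$ is given by the classes of $U$ and $U'$ modulo polynomial unitriangular matrices. Local classes are given in the same way modulo holomorphic ones. Partial fractions, applied to one superdiagonal after another, show that the local classes of $U$ and $U'$ can be prescribed freely and determine the global ones. For $so$, the datum $U'$ at $w$ is the datum $U$ at $-w$. Principal parts are Cauchy integrals, so they depend holomorphically on parameters. $\square$
\vspace{0.2cm}

The next proof adapts the boundary argument for semi-infinite orbits used in \cite{MVi} and \cite{SW}.

\begin{Lem}\label{dim}
The fibres of $\Sigma^1\to\cB^1$ have dimension $\le\sum r_i$. Hence each component of $\Sigma^1$ dominates $\cB$, and each prime divisor of $\Sigma^1$ dominates $\cB$ or a hypersurface.
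\end{Lem}

{\em Proof}. Consider $so$, and fix $b$, hence $D$. The class of $M=U^*DU$ is determined by the lattice $L=UR^n\subset\C(z)^n$. All these lattices lie between $uR^n$ and $u^{-1}R^n$ for one polynomial $u\neq 0$. Let $\mathcal L$ be the set of lattices between these bounds on which all $i\times i$ Gram minors of the form $D$ lie in $z^{l_i}R$, for every $i$. It is closed in a finite union of Grassmannians.

For $L\in\mathcal L$ put $L_i=L\cap\C(z)^i$. The Gram determinant of $L_i$ is non-zero, so its degree is $l_i+d_i$ with $d_i\ge0$. Fixing the fractional ideals $L_i/L_{i-1}$ divides $\mathcal L$ into finitely many strata. They are affine, since the subspaces of a filtered vector space with given graded pieces form an affine space.

Let $W$ be a component of a stratum, with $\dim W>0$. As $W$ is affine and $\bar W$ is projective, $\bar W\setminus W$ has a component of dimension $\dim W-1$. At its general point none of the numbers $\dim L_i/uR^i$ is smaller than on $W$. One of them is larger, for otherwise the graded pieces would be unchanged by continuity. So no $d_i$ increases, and one drops by at least $2$. By induction, $\dim W\le\sum\lfloor d_i/2\rfloor$. For our lattices this bound is $\sum t_i$. Now add $\dim\bG$.

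For $sl$ use pairs of lattices, one for rows and one for columns. Then some $d_i$ drops by at least $1$, and the bound is $\sum v_i$. $\square$
\vspace{0.2cm}

Call $b\in\cB^1$ {\em good} if each $A_i$ is prime to $z^{a_i}A_{i-1}A_{i+1}$. Over a good point, local classes split into blocks of sizes $1$ and $2$. The class of a block of size $2$ is the pair $(B_i,C_i)$ modulo $A_i$. Hence
\begin{equation}\label{good}
\varphi^{-1}(b)/\bG=\prod_i\{(B_i,C_i)\bmod A_i\ :\ B_iC_i\equiv-z^{a_i}A_{i-1}A_{i+1}\},
\end{equation}
where $C_i=(-1)^{\delta_i(\lambda)}B_i^*$ for $so$. These equations are smooth over the good locus, so $\varphi$ is smooth there by Lemma \ref{glue}. For $sl$ the fibre is connected. For $so$ its components are labelled by the signs of the $B_i(0)$, for those $i$ with $A_i(0)=0$. This is because the solutions of $uu^*=1$ in $\C[z]/(z^k)$ are $\pm\exp(\text{odd polynomial})$.

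Thus each component $F$ of a general fibre is isomorphic to $(\C^*)^t\times\bG$, where $t=\sum t_i$. The torus coordinates are the values $B_i(w)$ at the non-zero roots $w$ of $A_i$. For $so$ we take one root from each pair, since $B_i(w)B_i(-w)$ is constant on $F$. Let $\gamma_{i,w}\in\pi_1(F)$ be the loop along which $B_i(w)$ winds once and the other coordinates do not wind. For $so$ we have $\gamma_{i,-w}=-\gamma_{i,w}$. Monodromy permutes these loops as it permutes the roots.

\begin{Lem}\label{local}
(1) Let $b$ be a general point of a hypersurface on which $A_i$ and $A_{i+1}$ have a common root $w\ne0$. The local classes at $w$ form two irreducible components, $B_i(w)=0$ and $C_i(w)=0$, both of multiplicity one. For nearby roots $w,w'$ of $A_i,A_{i+1}$, the loop $\gamma_{i,w}-\gamma_{i+1,w'}$ is contractible in $\Sigma^1$.

(2) Let $E\subset\Sigma^1$ be a prime divisor over a hypersurface $H$. Suppose that at a general point of $H$ some $A_i$ has a root of multiplicity $k$, non-zero in the case of $so$. Then the smooth locus of $E$ contains a loop which is freely homotopic to a sum of $k$ loops $\gamma_{i,w}$.

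Both statements also hold on the covering $\Sigma^\sharp$ of \S2.
\end{Lem}

{\em Proof}. (1) The block has size $3$. Up to units, its corner of size $2$ is equivalent to a unique $\left(\begin{smallmatrix}z-w&p\\q&1\end{smallmatrix}\right)$ with constants $p,q$ such that $pq=0$. Here $p$ and $q$ are non-zero multiples of $B_i(w)$ and $C_i(w)$. The third column and the third row lie in the one-dimensional cokernels of this corner and of its transpose. The last Schur complement has a prescribed simple pole, so their product is a prescribed non-zero number. The local classes thus form a $\C^*$-bundle over $\{pq=0\}$.

Now apply Lemma \ref{glue} to the family
$$\begin{pmatrix}z-w&p&1\\q&1&0\\1&0&0\end{pmatrix}$$
over a small ball in $\C^2$. Here $w'-w=pq$, and $B_i(w)$, $B_{i+1}(w')$ are $p$, $q$ up to units. This gives the multiplicities, and the loop $(\theta p,\theta^{-1}q)$, $|\theta|=1$, gives the relation.

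(2) Conjugate the local matrix near this root by $\mathrm{diag}(\theta,\dots,\theta,1,\dots,1)$, with $i$ entries $\theta$, and keep the other local matrices. By Lemma \ref{glue} this defines a $\C^*$-action over a small ball of $\cB^1$. It preserves the fibres, hence the smooth locus of $E$. Its orbits are the required loops.

The covering $\Sigma^\sharp$ depends only on the local matrix at $z=0$, which we have not moved. $\square$

\begin{Lem}\label{pic}
Let $Z^0$ be a connected finite \'etale covering of $\Sigma^0$ which meets $\Sigma^1$. Suppose that $Z^0\to\cB$ factors through an affine space $\cB'$, finite over $\cB$, with connected general fibre. Then $\Pic(Z^0)_\Q$ is generated by the components of the divisors $\{c_i=0\}$ and the divisors over those hypersurfaces of $\cB'$ whose inverse image is reducible over $\cB^1$.
\end{Lem}

{\em Proof}. The geometric generic fibre is a connected \'etale covering of a product of a torus and an affine space, hence is such a product itself. So the generic fibre has torsion Picard group. By Lemma \ref{dim}, $\Pic(Z^0)_\Q$ is generated by the components of $\{c_i=0\}$ and the divisors over hypersurfaces. Every hypersurface of $\cB'$ is principal, so those with a single divisor above them can be omitted. $\square$

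\section{$\g=sl(m)$}

Here $\bar O$ is normal \cite{KP1}, so $\Sigma^0=\Sigma^0(\lambda,\mu)$ is connected. Put $d=\gcd(\lambda_j)$.

\begin{Prop}\label{slpi}
(1) If $\lambda\ne\mu$, then $\pi_1(\Sigma^0)\to\pi_1(O)$ is onto.

(2) If the pair is primitive and $\lambda_1=0$, it is an isomorphism.
\end{Prop}

{\em Proof}. (1) We may assume $d>1$. Let $i$ be the first index at which $v_i$ is maximal. Then $v_i>0$, and $a_i>0$ by (\ref{convex}); hence $a_i\ge2$. Replace $\lambda_i,\lambda_{i+1}$ by $\lambda_i+1,\lambda_{i+1}-1$. The resulting orbit $O_1$ meets $S$, and $|\pi_1(O_1)|$ is prime to $d$.

Let $X\to\bar O$ come from the universal covering. The centre of $G$ acts transitively on its fibres, through $\pi_1(O)$. Over a point of $O_1$ it also acts through $\pi_1(O_1)$, so that fibre is one point. The covering group permutes the components of the normal variety $X_S$ transitively. Hence $X_S$ is irreducible.

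(2) The hypersurfaces which contain no good point are those of Lemma \ref{local}, (1), and the hyperplanes $A_i(0)=0$ with $a=a_i>0$. Near such a hyperplane, apply Lemma \ref{glue} to the family
$$z^{\lambda_i}\begin{pmatrix}z-pq&p^a\\-q^a&(z^a-p^aq^a)/(z-pq)\end{pmatrix},$$
where $(p,q)$ lies in a small punctured ball. These blocks have type $(\lambda_i,\lambda_{i+1})$, and $A_i(0)$ is $pq$ up to a unit. So there is a divisor of multiplicity one over the hyperplane. The punctured ball is simply connected, so the loop $(\theta p,\theta^{-1}q)$ gives $a_i\gamma_{i,w}=0$.

By (P.1), (iii), $\pi_1(F)\to\pi_1(\Sigma^0)$ is onto. Therefore $\pi_1(\Sigma^0)$ is abelian, and monodromy does not change the image of a loop. So the image of $\gamma_{i,w}$ does not depend on $w$. By Lemma \ref{local}, (1), it does not depend on $i$ either. Thus $\pi_1(\Sigma^0)$ is generated by one element $\gamma$, whose order divides $\gcd(a_i)=d$. Now use (1). $\square$
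\vspace{0.2cm}

{\bf Construction of a $\Q$-factorial terminalization}: Let the pair be primitive with $\lambda_1=0$. Let $\Delta$ be the discriminant of $A_1$ if $n=2$, $v_1=2$ and $d$ is even. Otherwise put $\Delta=1$.

\begin{Prop}\label{slB}
Theorem \ref{B} holds for $sl$ with this $\Delta$.
\end{Prop}

{\em Proof}. We check the conditions of Lemma \ref{restrict}. Condition (b) follows from Proposition \ref{slpi}, (1), unless $e\in O_1$. In that case $O_1$ has type $(1,d-1)$ and is simply connected.

For (a), let $E\subset\Sigma^0$ be a prime divisor over a hypersurface $H$. At a general point of $H$ some $A_i$ has a simple root, unless $n=2$, $v_1=2$ and $H$ is the discriminant. By Lemma \ref{local}, (2), the smooth locus of $E$ contains the loop $\gamma$, or $2\gamma$ in the last case. Hence the inverse image of $E$ in $\tilde\Sigma^0$ is irreducible unless $E\subset\{\Delta=0\}$. By Lemma \ref{pic}, $\Pic(\tilde\Sigma^0)_\Q$ is generated by $\Pic(\Sigma^0)$ and the components of $\{\Delta=0\}$.

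Let $T^*(G/P)\to\bar O$ be a Springer resolution, and let $W$ be its restriction to $S$. It is smooth and contains $\Sigma^0$. The $\C^*$-action makes $W$ homotopy equivalent to the fibre over $e$, whose cohomology is a quotient of $H^*(G/P)$ \cite{BO}. In particular $H^1(W,\Q)=0$, so $\Pic(W)_\Q$ embeds in $H^2(W,\Q)$ and is generated by $\Pic(G/P)$. Thus $\Pic(\Sigma^0)_\Q$ is generated by $\Pic(O)$. $\square$

\begin{Cor}\label{res}
The universal covering of a slice of $sl(m)$ has a projective crepant resolution if and only if each normalized primitive factor has $d=1$, or is a surface, or has $(\lambda,\mu)=((0,4),(2,2))$.
\end{Cor}

{\em Proof}. If one $\Q$-factorial terminalization of a conical symplectic variety is smooth, then all are \cite{Na3}. So by Theorem \ref{C} we may treat one factor, and we may assume $d>1$. Let $Z$ be its universal covering.

Suppose that $a_i,a_j>0$ for two indices $i\ne j$. Then $\Delta=1$. By \cite{Na1}, \S1, the variety $X'$ in (\ref{global}) is a product of universal coverings of orbit closures $\bar O_{[d^k]}$, divided by the kernel of the sum map $\prod\Z/d\Z\to\Z/d\Z$. The values $k=n-i$ and $k=n-j$ both occur. Take a point of these two factors over their orbits of codimension $2$, and general points of the other factors. The product is smooth there, and the stabilizer $\Z/d\Z$ has a fixed locus of codimension $4$. So $X'$ is singular at the image point. The corresponding induced orbit arises from $\lambda$ by increasing $l_i$ and $l_j$ by one, and it meets $S$. Hence $Y_S$ is singular.

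If only one $a_i$ is positive, then $Y=X$ (\cite{Na1}, Propositions 1.8 and 1.9). When $\Delta=1$, a projective crepant resolution therefore exists only if $Z$ is smooth. The fixed locus of $\Z/d\Z$ has codimension $2$, so the Poisson structure of $\Sigma$ would then have rank $\dim\Sigma-2$ at $e$. This rank is $0$, so $\Sigma$ is a surface. When $\Delta\ne1$, $Z$ is an isolated singularity of dimension $4$. By \cite{WW} it has a projective crepant resolution exactly when it is locally the minimal orbit closure of $sl(3)$. By \cite{BBFJLS} this happens exactly for $d=4$. $\square$

\section{$\g=so(m)$ and $\g=sp(m)$}

By (P.2) it is enough to treat $so(m)$. If $n=2$ and $v_1=1$, the slice is the cone of symmetric $2\times2$ matrices of rank $\le1$, and $A_1$ is a diagonal entry. In this section $(\lambda,\mu)$ is any other primitive pair.

Call an index $i$ {\em repeated} if $\lambda_i=\lambda_{i+1}$ is odd, and {\em split} if it is neither repeated nor $\lambda$-inner. Call it {\em narrow} if it is split and $v_i=2$. An index with $t_i=0$ is $\mu$-inner and has $v_i\le2$, while an index which is not $\mu$-inner has $v_i\ge2$. By (\ref{convex}) and parity, $t_i=0$ occurs only in the following cases:

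(I) $v_i=1$, $\{v_{i-1},v_{i+1}\}=\{0,2\}$, and $i$ is repeated;

(II) $v_i=2$, $\{v_{i-1},v_{i+1}\}=\{0,4\}$, and $i$ is $\lambda$-inner;

(III) $v_{i-1}=v_i=v_{i+1}=2$, $i$ is $\lambda$-inner, and $i\pm1$ are narrow.

In (I) and (II) we have $i=1$ or $i=n-1$. In particular some $t_i$ is positive.

We begin with the divisors $\{c_i=0\}$. For a $\mu$-inner $i$, parity gives
$$N_i=J_2z^{v_i}+\xi_iz^{v_i-1}+\kappa_iJ_2z^{v_i-2}+\cdots,$$
where $\xi_i$ is a symmetric matrix with upper left entry $c_i$. It is the coefficient of $z^{\mu_i-1}$ in the diagonal block of $M$ at $i,i+1$. The functions of weight $2$ on $S$ are the components of the moment map of the reductive centralizer of $e$. So by Lemma \ref{model} and Schur's lemma, $\xi_i$ is a non-zero multiple of the moment map of the $SL(2)$ at $i$.

\begin{Lem}\label{sl2}
Let $i$ be $\mu$-inner, and let $Z^0$ be a connected finite \'etale covering of a component of $\Sigma^0(\lambda,\mu)$.

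(1) The set $\{\xi_i=0\}$ has codimension $\ge2$. In particular $\Sigma^1$ is dense.

(2) If $t_i>0$, then on $F$ we have $\det\xi_i=\alpha_0+\sum_w\alpha_wB_i(w)$, where $w$ runs over the non-zero roots of $A_i$, the $\alpha$'s are constants, and $\alpha_w\ne0$. In case (I), $z^2+\det\xi_i=A_{i-1}A_{i+1}$. In cases (II) and (III), $(z^2+\kappa_i)^2+z^2\det\xi_i=A_{i-1}A_{i+1}$.

(3) The divisor $\{c_i=0\}\subset Z^0$ is non-empty and reduced. No non-zero $SL(2)$-invariant function vanishes on any of its components. It is irreducible unless $\det\xi_i$ is a square on $Z^0$.
\end{Lem}

{\em Proof}. (1) Put $k=\mu_i$. At a fixed point $x$ of $SL(2)$, the tangent space of $S\cap O$ is $[\g^f]-[\g^x]$ as a representation. The standard representation occurs in it
$$\dim\mathrm{Ker}\,e^k-\dim\mathrm{Ker}\,x^k=\sum_j\big(\min(k,\mu_j)-\min(k,\lambda_j)\big)\ge v_i>0$$
times. So the fixed locus has codimension $\ge2$. At any other point the orbit has dimension $\ge2$, because $S$ is affine. This dimension is the rank of $d\xi_i$.

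(2) The last two formulas are (\ref{DJ}). If $t_i>0$, the coefficient of $z^{2v_i-2}$ in (\ref{DJ}) shows that $\det\xi_i+2\kappa_i$ is constant on $F$. Here $\kappa_i$ is the coefficient of $z^{v_i-2}$ in $B_i$. By interpolation at all roots of $A_i$,
$$B_i=(z/c_i+u)A_i+\sum_w\frac{B_i(w)A_i(z)}{A_i'(w)(z-w)}\qquad(u\in\C).$$
By parity $A_i$ has no term $z^{v_i-2}$, and the term for $w=0$, if present, is constant on $F$. The formula follows.

(3) By (2) and Lemma \ref{dim}, $\det\xi_i$ is not identically zero. Every $SL(2)$-orbit meets $\{c_i=0\}$. An $SL(2)$-stable component would lie in $\{\xi_i=0\}$, so there is none. This proves the claim on invariant functions, which applies to $\det\xi_i$. Where $\det\xi_i\ne0$, the function $c_i$ has simple zeros along the orbits. So the divisor is reduced.

The double covering of $\{\det\xi_i\ne0\}$ which parametrizes the isotropic lines of $\xi_i$ maps equivariantly to $\mathbf P^1$. One of its fibres is a dense part of $\{c_i=0\}$. If $\det\xi_i$ is not a square, this covering is irreducible. So is the fibre, since a Borel subgroup is connected. $\square$
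\vspace{0.2cm}

We next describe the $SO(m)$-equivariant coverings. Put $M_\lambda=J_\lambda z^\lambda$. By Gram--Schmidt, each $M\in\Sigma^0(\lambda,\mu)$ equals $g^*M_\lambda g$ for some $g\in GL_n(\C[[z]])$. The stabilizer $\cK$ of $M_\lambda$ is pro-unipotent by a product of orthogonal groups, one for each odd part, and symplectic groups, one for each even part. The map $g^*$ is an isometry $V_{M_\lambda}\to V_M$, and the orthogonal factors of $\cK$ are those of the centralizer of $z$ in $O(V_{M_\lambda})$. Hence the pairs $(M,\cK^\circ g)$ form the pull-back of the covering of the $O(m)$-orbit defined by the connected centralizer. On it $\det g(0)=\pm1$.

Let $\Sigma^\sharp$ be the part where $\det g(0)$ takes one fixed value, chosen so that $\Sigma^\sharp$ has points over $\Sigma^0$. It has degree $2^{\max(b-1,0)}$ over its image. This image is all of $\Sigma^0(\lambda,\mu)$ if $\lambda$ has an odd part.

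Regard $A_i$ and $B_i$ as functions of $g\in GL_n(\C[[z]])$. By the Cauchy--Binet formula, $A_i(0)$ is the Gram determinant of a decomposable multivector in the multiplicity space of the part $\lambda_i$. The coordinates of this multivector are $i\times i$ minors of the first $i$ columns of $g(0)$. This has three consequences.

(A) For a split $i$, the multivector has top degree in an orthogonal space or even degree in a symplectic space. So $A_i(0)=s_i^2$, where $s_i$ is a $\cK^\circ$-invariant linear form in those minors. The polynomial $s_i$ is irreducible, since any factor is a semi-invariant of $GL(i)$. Put $s_0=1$ and $s_n=\det g(0)$. Where they are non-zero, the $s_i$ separate the sheets of $\Sigma^\sharp$.

(B) For a $\lambda$-inner $i$, (\ref{DJ}) gives $B_i(0)=\pm s_{i-1}s_{i+1}$. The sign is constant, because $GL_n(\C[[z]])$ is irreducible.

(C) If $\lambda_i=\lambda_{i+1}$ is an odd part of multiplicity exactly $2$, then $A_i(0)=f_+f_-$. The $f_\pm$ are irreducible and semi-invariant under $SO(2)$. So on $\Sigma^\sharp$ they are sections of line bundles pulled back from the covering of $O$. The quotient $B_i(0)/(s_{i-1}s_{i+1})$ is constant on each of $\{f_\pm=0\}$, with square $-1$. The two constants are opposite, as one sees by changing the sign of row $i+1$ of $g$.

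Let $\cB^\sharp$ be the affine space obtained from $\cB$ by replacing the coordinate $A_i(0)$ by $s_i$ for each split $i$. We have a map $\varphi^\sharp:\Sigma^\sharp\to\cB^\sharp$. For a narrow $i$ put
$$\Delta_i=A_i(0)\cdot\mathrm{Res}(A_i,A_{i-1}A_{i+1}).$$
We shall use twice the following observation. If $t_i>0$ and $i$ is not narrow, then for $w\ne0$ the equation $A_i(w)=0$ can be solved for one of the coordinates of $\cB^\sharp$.

\begin{Prop}\label{fibres}
The variety $\Sigma^\sharp$ is irreducible, and the general fibre of $\varphi^\sharp$ is $F$. Let $H\subset\cB^\sharp$ be an irreducible hypersurface other than the $\{c_i=0\}$. Over $\cB^1$, the inverse image of $H$ has a component of multiplicity one. It is irreducible, except possibly in the following cases:

(1) $H\subset\{\Delta_i=0\}$ for a narrow $i$;

(2) $H=\{A_i(0)=0\}$ with $i$ as in (C). The components are then $\{f_\pm=0\}$.
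\end{Prop}

{\em Proof}. Over the good locus, $\Sigma^\sharp$ is open and closed in $\Sigma^1\times_\cB\cB^\sharp$ by (A). It lies in the part where the signs in (\ref{good}) obey (B). This part is smooth over $\cB^\sharp$ with general fibre $F$. So it is connected and equals $\Sigma^\sharp$ there. Every component of $\Sigma^\sharp$ dominates $\cB$ by Lemmas \ref{dim} and \ref{sl2}. This proves the first sentence. There are three kinds of hypersurfaces.

{\bf Case 1}: $H$ contains good points. Then $\varphi^\sharp$ is smooth over them. The fibres are connected unless $H=\{A_i(0)=0\}$ with $i$ repeated. In that case they have two components, labelled by the solutions of $B_i(0)^2=-A_{i-1}(0)A_{i+1}(0)$. If $\lambda_i$ has multiplicity $\ge3$, one of $i\pm1$ is repeated. Then the right side is not a square on $H$, and the divisor is irreducible. Otherwise (C) applies.

{\bf Case 2}: $A_i$ and $A_{i+1}$ have a common non-zero root on $H$. By Lemma \ref{local}, (1), the multiplicities are one. Since $C_i(w)=\pm B_i(-w)$, the two components of a fibre are labelled by the common root $w$ for which $B_i(w)=0$. If neither index is narrow, the variety $\{w\ne0,\ A_i(w)=A_{i+1}(w)=0\}\subset\cB^\sharp\times\C$ is irreducible by the observation above. Hence so is the divisor.

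{\bf Case 3}: $H=\{s_j=0\}$. The function $s_j^2$ is homogeneous of positive weight, so $s_j$ vanishes on some prime divisor $E$ of $\Sigma^\sharp$. We claim that $E$ meets $\Sigma^1$. By Lemma \ref{sl2}, (3), it is not contained in $\{c_i=0\}$ for $i\ne j$. Suppose that $j$ is $\mu$-inner and $E\subset\{c_j=0\}$. As $j$ is split, $t_j>0$. By Lemma \ref{sl2}, (2), $\det\xi_j$ is not a square on $F$, so $E=\{c_j=0\}$. Translating by $SL(2)$, we see that the quadratic form $N_j(0)$ vanishes on both isotropic lines of $\xi_j$. It is degenerate by (\ref{DJ}), so it is identically zero. This contradicts the dominance of $\varphi$, and the claim is proved.

Let $\cD\subset GL_n(\C[[z]])$ be the set where $A_j$ has order $2$ at $z=0$, the $A_i$ with $\lambda$-inner $i$ have order $1$, and the other $A_i$ are units. Only finitely many Taylor coefficients of $g$ matter below. The set $\cD$ is open in the irreducible hypersurface $\{s_j=0\}$. It is non-empty, because $E$ dominates $H$ by Lemma \ref{dim}. Since $s_j$ is irreducible, there is an arc of matrices $g$ through $\cD$ on which $s_j$ has a simple zero. Lemma \ref{glue} turns it into an arc of $\Sigma^\sharp$ over $\cB^1$ with the same property. This gives a component of multiplicity one.

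Let $\mathcal A$ be the space of tuples of power series $A_1,\dots,A_n$ with these parities and orders, together with the square roots $s_i$. The diagonal subgroup of $GL_n(\C[[z]])$ acts on $\cD$ from the right. It multiplies $A_i$ by $\tau_i\tau_i^*$ and $s_i$ by $\tau_i(0)$, where $\tau_i$ is the product of the first $i$ diagonal entries. So it is transitive on $\mathcal A$, and $\cD\to\mathcal A$ is a homogeneous fibration. The stabilizer has component group $\{\pm1\}^I$, where $I$ consists of $j$ and the indices which are not split. The monodromy in this group is that of the square roots of the lowest coefficients of the $A_i$, $i\in I$.

If $j$ is not narrow, these coefficients are distinct coordinates of $H$. So the monodromy over a dense open set $H^\circ\subset H$ is the whole component group, and $H^\circ\times_{\mathcal A}\cD$ is irreducible. This space parametrizes the local classes at $0$ together with their lifts to $\Sigma^\sharp$. The local classes at the other roots form a torus. By Lemma \ref{glue}, the divisor over $H$ is irreducible. $\square$

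\begin{Prop}\label{onto}
Assume that $n\ge3$, or that $n=2$ and $\lambda_1=1$. Then $S\cap O$ is connected and $\pi_1(S\cap O)\to\pi_1(O)$ is onto.
\end{Prop}

{\em Proof}. If $\lambda$ has an odd part, the irreducibility of $\Sigma^\sharp$ gives the connectedness, and the surjectivity modulo $\zeta$. So we may assume that $\lambda$ is rather odd. Then (I) does not occur, and $v_i\ge2$ for all indices.

Suppose that $\lambda$ has an even part $k$. Since $\lambda_n-\lambda_1\ge v_1+v_{n-1}\ge4$, there is a part $k'$ with $|k'-k|\ge2$. Let $\epsilon$ be the sign of $k'-k$. Make the replacement
\begin{align*}
(k,k,k',k')&\to(k+\epsilon,k+\epsilon,k'-\epsilon,k'-\epsilon)&&\text{if $k'$ is even},\\
(k,k,k')&\to(k+\epsilon,k+\epsilon,k'-2\epsilon)&&\text{if $k'$ is odd}.
\end{align*}
Each $l_i$ grows by at most $2$, so the new orbit $O_1$ meets $S$. It is not rather odd, so it is $O(m)$-stable. If all parts of $\lambda$ are even, both orbits of type $\lambda$ therefore meet $S$. Since $\Sigma^0(\lambda,\mu)$ has at most two components by Proposition \ref{fibres}, each intersection is connected. In any case $\zeta$ fixes the points over $O_1$ of the universal covering $X$. So it preserves a component of the normal variety $X_S$, and it lies in the image.

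Suppose that all parts are odd and $n\ge3$. A lift of $-1$ on a Jordan block to the Clifford algebra is a product of an odd number of orthonormal vectors. The lifts $x_1,x_2,x_3$ for three blocks anticommute. So $\zeta$ is the commutator of $x_1x_2$ and $x_2x_3$, and it lies in the image.

Finally, if $n=2$ and $\lambda_1=1$, then $O$ is regular and $S$ meets the subregular orbit. A covering of $O$ which is trivial over $S\cap O$ is \'etale over that orbit. It pulls back to an \'etale covering of the Springer resolution outside codimension $2$, and so it is trivial. This is the argument of \cite{Na1}, Proposition 1.2. As $\pi_1(O)$ is abelian here, the surjectivity follows. $\square$

\begin{Prop}\label{sopi}
The group $\pi_1(\Sigma^\sharp)$ is cyclic, and every $\gamma_{i,w}$ generates it. For a normalized ordinary pair, $\pi_1(\Sigma^0)\cong\pi_1(O)$.
\end{Prop}

{\em Proof}. Apply (P.1), (iii) to $\varphi^\sharp$ over $\cB^1$. The fundamental group of the base is generated by the loops around the hyperplanes $\{c_i=0\}$. By Lemma \ref{sl2}, (3), these lift to meridians of divisors of $\Sigma^\sharp$. Hence $\pi_1(F)\to\pi_1(\Sigma^\sharp)$ is onto. In particular $\pi_1(\Sigma^\sharp)$ is abelian, and monodromy does not change the image of a loop. We find four kinds of relations.

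(R1) If $t_i>0$ and $i$ is not narrow, monodromy is transitive on the non-zero roots of $A_i$. So all $\gamma_{i,w}$ are equal, and $2\gamma_{i,w}=0$.

(R2) If $t_i,t_{i+1}>0$, any non-zero root of $A_i$ can be made to meet any non-zero root of $A_{i+1}$. By Lemma \ref{local}, (1), all loops at $i$ and $i+1$ are equal, and again $2\gamma_{i,w}=0$.

(R3) In cases (I) and (III), the torus of $SL(2)$ which fixes $\xi_i$ at a general point fixes $N_i$. So its orbit lies in $F$. The orbit loop is contractible, because $SL(2)$ is simply connected. The $B_j$ with $|j-i|\ge2$ are invariant. For $j=i\pm1$, the value $B_j(w)$ is a coordinate of a standard representation. On the orbit it has the form $\alpha\theta+\alpha'\theta^{-1}$ and does not vanish, so it winds $\pm1$ times. In case (III) we get $\gamma_{i-1,w}=\pm\gamma_{i+1,w'}$. In case (I) the loop at the neighbouring index is trivial.

(R4) Let $i$ be repeated and $t_i>0$. Apply Lemma \ref{glue} to the blocks
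$$z^{\lambda_i}\begin{pmatrix}z^2-\tau&p+qz\\p-qz&-q^2\end{pmatrix},\qquad p^2-\tau q^2=1,\quad|\tau|\ \text{small}.$$
The surface $p^2-\tau q^2=1$ is simply connected, by (P.1), (iii) applied to $q$. Rescaling $\tau$ and $q$ moves any null-homotopy into the region where $|\tau|$ is small. For fixed $\tau=w^2\ne0$, the value $B_i(w)$ is a constant multiple of the coordinate $p+qw\in\C^*$. Hence $\gamma_{i,w}=0$.

By (R1), (R2) and (R3), all loops agree up to sign with one element $\gamma$. If $\lambda$ is not rather odd, $\gamma=0$ by (R3) or (R4). If $\lambda$ is rather odd, then $2\gamma=0$ unless all indices with $t_i>0$ are narrow and no two of them are adjacent. In that event the odd indices are narrow and the even ones are in case (III). Then $\Sigma$ is a surface or dihedral. So for an ordinary pair $|\pi_1(\Sigma^0)|\le|\pi_1(O)|$, and Proposition \ref{onto} finishes the proof. $\square$
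\vspace{0.2cm}

Together with Proposition \ref{slpi}, this proves Theorem \ref{A}, (2).

\begin{Prop}\label{dihedral}
For the dihedral pair (\ref{dih}), the double covering of $\Sigma$ defined by $\Sigma^\sharp$ is isomorphic to the slice $\Sigma_A$ of $sl$ for the pair $((p+1,k_1,k_1,\dots,k_h,k_h,q-1),\mu)$.
\end{Prop}

{\em Proof}. Put $\lambda^-=(p+1,k_1,\dots,k_h,q-1)$ and $\mu^-=(p+2,k_1,\dots,k_h,q-2)$. Let $\lambda^+,\mu^+$ arise from these by repeating every entry twice. We regard $(\lambda^-,\mu^-)$ as a pair for $sl$ and $(\lambda^+,\mu^+)$ as a pair for $so$. Apply Lemma \ref{cut} at the first and the last index of $(\lambda^+,\mu^+)$. It shows that each slice for this pair is obtained from $\Sigma$ by adjoining $s_1$ and $s_{n-1}$. So it is the double covering in question.

Write matrices for $\mu^+$ in a basis $u_0,u_0',\dots,u_{h+1},u'_{h+1}$ such that $J$ has entry $1$ at $(u_j',u_j)$, entry $\pm1$ at $(u_j,u_j')$, and no others. Write a point of $\Sigma_A$ as $z^\mu+P$, in the basis with $u_0'$ and $u_{h+1}'$ omitted. Extend $P$ by zero and put
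$$\psi(P)=Jz^{\mu^+}+JP-(JP)^*.$$
This map is equivariant for the group $SL(2)^h$ acting on the planes $\langle u_j,u'_j\rangle$, $1\le j\le h$.

Embed $\Sigma^0(\lambda^-,\mu^-)$ in $\Sigma_A$ using the vectors $u_j$. For such a point, $\psi(P)$ consists of the two off-diagonal blocks $z^{\mu^-}+P$ and $-(z^{\mu^-}+P)^*$. So it has type $\lambda^+$. With $T$ the diagonal torus of $SL(2)^h$, we get a map
\begin{equation}\label{sweep}
SL(2)^h\times^T\Sigma^0(\lambda^-,\mu^-)\to\Sigma^0(\lambda^+,\mu^+)
\end{equation}
which factors through $\Sigma_A$. All three spaces have dimension $4h+2$.

We claim that (\ref{sweep}) is generically injective. Take a general $P\in\Sigma^0(\lambda^-,\mu^-)$. The coefficient of $z^{k_j-1}$ in its diagonal entry at $u_j$ is the difference of the roots of two consecutive $A$'s, so it is non-zero. Hence $\psi(P)$ determines the unordered pair of lines $\C u_j,\C u_j'$ as the isotropic lines of the corresponding $\xi$. Since all $B_i$ are non-zero, the non-zero entries of $\psi(P)$ form a connected graph on the basis. It is bipartite with classes $\{u_j\}$ and $\{u_j'\}$. As $u_0$ is fixed, this determines the order of each pair, and the claim follows. Thus $\psi$ maps $\Sigma_A$ birationally to a component of the closure of $\Sigma^0(\lambda^+,\mu^+)$.

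It remains to show that $\psi$ is finite. By $\C^*$-equivariance, it suffices to show that $JP=(JP)^*$ implies $P=0$. Comparing supports, we see that $P$ lies in the middle block of size $2h$. The $i\times i$ minors of this block of $z^\mu+P$ are then divisible by $z^{\sigma_i-1}$, where $\sigma_i$ is the sum of the first $i$ entries of $(k_1,k_1,\dots,k_h,k_h)$. So all entries are divisible by $z^{k_1-1}$, and the coefficient of $z^{k_1-1}$ in $JP$ has rank $\le1$. It is alternating, hence zero. By the degree conditions, the rows and columns of $P$ at $u_1,u_1'$ vanish. Induction on $h$ gives $P=0$. $\square$
\vspace{0.2cm}

With Proposition \ref{slpi}, this proves Theorem \ref{A}, (3).
\vspace{0.2cm}

{\bf Construction of a $\Q$-factorial terminalization}: Let the pair be normalized and ordinary. Put
$$\Delta=\Delta_0\prod_{i\ \mathrm{narrow}}\Delta_i,$$
where $\Delta_0=c_i\cdot\mathrm{disc}(A_i)$ if $i$ is the only index with $t_i>0$, and $\Delta_0=1$ if there are several such indices. If $n\ge3$ and all $v_i\ge3$, then $\Delta=1$.

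\begin{Prop}\label{soB}
Theorem \ref{B} holds for $so$ with this $\Delta$.
\end{Prop}

{\em Proof}. We check the conditions of Lemma \ref{restrict}.

(a) By Proposition \ref{sopi}, the covering $\tilde\Sigma^0\to\Sigma^\sharp$ has degree $\le2$ and is connected over $F$. We apply Lemma \ref{pic} with $\cB'=\cB^\sharp$. Let $H$ be a hypersurface on which neither $\Delta$ nor any $c_i$ vanishes. At a general point of $H$, some $A_i$ has a simple non-zero root. By Lemma \ref{local}, (2), every prime divisor of $\Sigma^\sharp$ over $H$ stays irreducible in $\tilde\Sigma^0$. By Proposition \ref{fibres} there is only one such divisor, or else they are the $\{f_\pm=0\}$. The classes of the latter come from $\Pic(\tilde O)$, up to components of the $\{c_i=0\}$.

It remains to show that each $\{c_i=0\}\subset\tilde\Sigma^0$ is irreducible or lies in $\{\Delta=0\}$. We use Lemma \ref{sl2}. Suppose first that $t_i>0$. If $t=1$, then $c_i$ divides $\Delta_0$. If $t\ge2$, take a loop in $F$ along which $B_i(w)$ and one other torus coordinate wind once, with $|B_i(w)|$ very large. It lifts to a closed loop of $\tilde\Sigma^0$, and $\det\xi_i$ winds once along it. So $\det\xi_i$ is not a square.

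Suppose next that $t_i=0$. If $i$ has a narrow neighbour $j$, then $c_i$ divides $\Delta_j$. Otherwise we are in case (I) or (II), and $\det\xi_i$ is a non-constant linear function on $\cB^\sharp$. It is not a square on $\tilde\Sigma^0$, because the general fibre over $\cB^\sharp$ is connected.

(b) Let $O_1$ have type $\nu$. We have $r_j(\lambda,\mu)=r_j(\lambda,\nu)+r_j(\nu,\mu)$ and $\sum_jr_j(\lambda,\nu)=1$. Let $i$ be the first index at which $v_i(\lambda,\nu)$ is maximal. By (\ref{convex}) we have $a_i>0$, so $i$ is split. As $v_i(\lambda,\nu)>0$, we have $r_i(\lambda,\nu)=1$, and $A_i(0)$ vanishes on $S\cap O_1$.

If $n=2$, then $\Delta_0$ vanishes there, because $A_1$ is even. If $r_i(\lambda,\mu)=1$, then $i$ is narrow and $\Delta_i$ vanishes there. In the remaining case $(\nu,\mu)$ is primitive and $n\ge3$, so Proposition \ref{onto} applies to $O_1$. $\square$

\section{Arbitrary slices and arbitrary coverings}

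We now prove Theorem \ref{C}. Let $\Sigma_1,\dots,\Sigma_k$ be the primitive factors of $\Sigma$, and put $\Pi_j=\pi_1(\Sigma_j^0)$. These groups are finite. A covering $Z$ of $\Sigma$ is a covering of $\prod\Sigma_j$, so it corresponds to a subgroup $H\subset\prod\Pi_j$. If $\Sigma_j$ is dihedral, let $\Pi_j^+$ be the subgroup of index two in Theorem \ref{A}, (3). Otherwise put $\Pi_j^+=\Pi_j$. Let $Z_j$ be the covering of $\Sigma_j$ defined by $H_j=H\cap\Pi_j^+$. Then
$$Z=Z^+/K,\qquad Z^+=\prod Z_j,\qquad K=H\Big/\prod H_j .$$

{\bf Construction of a $\Q$-factorial terminalization}: If $Z_j$ is a surface, it is smooth or a rational double point, and we let $Y_j$ be its minimal resolution. Otherwise $Z_j$ is a covering of an ordinary slice, and we let $Y_j$ be given by Theorem \ref{B}. Put $Y^+=\prod Y_j$. The smooth locus of each $Y_j$ has finite fundamental group, so $\Cl(Y^+)=\bigoplus\Cl(Y_j)$. Hence $Y^+$ is a $\Q$-factorial terminalization of $Z^+$. For the universal covering, $H$ is trivial and we are done. In general we need the following lemma.

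\begin{Lem}\label{free}
The group $K$ acts freely on $Z^+$ outside a subset of codimension $\ge3$.
\end{Lem}

{\em Proof}. Stratify $Z^+$ by Jordan types. The action on the open stratum is free. Suppose that $\eta\in H$ fixes a general point of a stratum of codimension $2$, and that the $j$-th coordinate of this point is the special one. The other coordinates of $\eta$ lie in the groups $H_{j'}$. So we may assume $\eta\in H\cap\Pi_j$. If $\eta\notin H_j$, then $\Sigma_j$ is dihedral and $\eta$ changes the signs of $s_1$ and $s_3$. Both must then vanish on a component of a stratum of $\Sigma_j$ of codimension $2$.

Let $(\lambda,\mu)$ be the pair of $\Sigma_j$ and let $\nu$ be the type of this stratum. For one $i\in\{1,3\}$ we have $r_i(\lambda,\nu)=0$, and hence $v_i(\lambda,\nu)=\delta_i(\nu)=0$. Then $A_i(0)$ is a coordinate of the base for the pair $(\nu,\mu)$. By Lemma \ref{cut} and the dominance of $\varphi$ on primitive factors, it does not vanish on a component of the stratum. This is a contradiction. $\square$
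\vspace{0.2cm}

Choose a $K$-stable open set $Z^\circ\subset Z^+$, with complement of codimension $\ge3$, on which $K$ acts freely and over which $Y^+$ is the minimal resolution of transversal rational double points. The action of $K$ lifts to $Y^+$ over $Z^\circ$. By (P.1), (i), this part of $Y^+$ meets every divisor. So $K$ acts on the Weil divisors of $Y^+$.

Take an ample divisor $L$ on $Y^+$, and put $\bar L=\sum_{\eta\in K}\eta L$ and
$$Y'=\mathrm{Proj}\bigoplus_{l\ge0}H^0(Y^+,l\bar L).$$
The algebra is finitely generated, and the map from $Y^+$ to $Y'$ extracts no divisor \cite{BCHM}. The divisor $\bar L$ is ample over $Z^\circ$, so $Y'$ and $Y^+$ agree there. The group $K$ acts on $Y'$, freely in codimension one. Hence $Y'/K\to Z$ is projective and crepant. Its source is smooth over $Z^\circ/K$, so it is terminal by (P.1), (i).

Finally, Theorem \ref{B} and the exceptional curves of the surface factors supply a finite set of generators of $\Cl(Y^+)_\Q$. Their images generate $\Cl(Y'/K)_\Q$. Blowing up these images gives a $\Q$-factorial terminalization of $Z$. This completes the proof of Theorem \ref{C}. $\square$

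\begin{Exams}\label{ex}
(1) Take $\lambda=(1,8,8,15)$ and $\mu=(3,8,8,13)$ in $so(32)$. This pair is dihedral, and $\dim\Sigma=6$. The group $\pi_1(O)$ has order $4$, while $\pi_1(\Sigma^0)$ has order $12$. The double covering of Theorem \ref{A}, (3) is the slice of $sl(24)$ for $((0,6,6,12),(1,6,6,11))$. A $\Q$-factorial terminalization of the universal covering is the restriction to this slice of Namikawa's terminalization for the orbit $[12,6^2]$. By Corollary \ref{res}, there is no projective crepant resolution.

(2) Take $\lambda=(1,3,5,7)$ and $\mu=(3,3,5,5)$ in $so(16)$. This pair is ordinary, all three indices are narrow, and $\pi_1(\Sigma^0)=\pi_1(O)$ has order $16$. The universal covering $X$ of $\bar O$ is $\Q$-factorial and terminal (\cite{Na1}, Proposition 3.6), so $Y_S=Z$. We show that $Z$ is not $\Q$-factorial.

On each of the four hyperplanes $s_1=\pm s_2$, $s_2=\pm s_3$ of $\cB^\sharp$, the common roots $\pm\sqrt{-1}\,s_2$ are regular functions. By Lemma \ref{local}, (1), at least eight prime divisors of $Z$ lie over these hyperplanes. A unit on their complement restricts to a multiple of a character on the general fibre, which is a torus of rank $3$. If this character is trivial, the unit is a constant times a monomial in the four linear forms. So the units modulo constants have rank $\le7$, and $\Cl(Z)$ has positive rank. Since $Z$ is a cone, $\Pic(Z)=0$. Thus the blow-ups of Theorem \ref{B} are needed here.
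\end{Exams}

\end{document}
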